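# Sharp constants in the mean central limit theorem for stationary sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to $o(n^{-1/2})$, the minimal $\mathbb L^1$ distance between a normalized partial sum and its Gaussian limit, under the conditions for which Dedecker and Rio obtained $O(n^{-1/2})$. Neither ergodicity nor a non-lattice condition is assumed, and an almost periodic term appears. We then show that Zolotarev's optimal constant $1/2$ is valid for every stationary martingale difference sequence in $\mathbb L^3\log\mathbb L$ with constant conditional variance.

**Résumé.** Nous déterminons le terme principal, en général presque périodique, du théorème limite central en moyenne pour des suites stationnaires. Nous étendons la constante optimale de Zolotarev aux martingales à variance conditionnelle constante.

*MSC:* 60F05

*Keywords:* Mean central limit theorem; Minimal distance; Asymptotic constants; Martingale differences; Stationary sequences

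## 1. Introduction

Let $(X_i)$ be a stationary sequence of centered random variables, $S_n=X_1+\dots+X_n$, and let $Y$ be standard normal. Denote by $d_1$ the $\mathbb L^1$ distance between distribution functions (d.f.), which is also the supremum of $\mathbb Ef(\cdot)-\mathbb Ef(\cdot)$ over 1-Lipschitz $f$. For i.i.d. variables in $\mathbb L^3$ with variance $\sigma^2$, Esseen [7] proved that

$$\lim_n d_1(S_n,\sigma\sqrt nY)=\mathbb E\Big|\frac{\mathbb EX_0^3}{6\sigma^2}(1-Y^2)+hU\Big|,\tag{1.1}$$

where $h$ is the lattice span ($0$ in the non-lattice case) and $U$ is uniform on $[-\frac12,\frac12]$, independent of $Y$. Zolotarev [19] bounded this limit by

$$\frac{\mathbb E|X_0|^3}{2\sigma^2},\tag{1.2}$$

a value attained by random signs. Analogues of (1.1) for other transport costs are in [17, 12].

For dependent variables, the literature mostly concerns the order of magnitude. After Pène [16] for bounded variables, Dedecker and Rio [4, Theorems 3.1 and 3.2] proved $d_1(S_n,\sigma\sqrt nY)=O(1)$ under projective or quantile conditions. See [2, 3, 14] for other minimal distances and [11] for functions of i.i.d. sequences. For martingales with no condition on third conditional moments, the bounds of [4, Theorem 2.1] and [8] contain a factor $\log n$. Edgeworth expansions in $d_1$ were obtained by Jirak, Wu and Zhao [13] and by Hafouta [10], under quantitative assumptions on characteristic functions. Trigonometric corrections occur in the work of Dolgopyat and Hafouta [6] on integer-valued functionals of Markov chains.

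This paper has two aims. The first is to compute $d_1(S_n,\sigma\sqrt nY)$ up to $o(1)$ under the hypotheses of [4, Theorem 3.1], with nothing added. At this level of generality (1.1) is false. The variable $hU$ must be replaced by an almost periodic series, whose frequencies need not lie in a lattice, and the limit may fail to exist. The second aim is the best constant. We prove that (1.2) bounds the upper limit for all stationary martingale differences in $\mathbb L^3\log\mathbb L$ with constant conditional variance, however strong their dependence.

The results are stated in Section 2 and proved in Sections 3–5. Section 6 contains examples.

## 2. Sharp results for stationary sequences

Let $T$ be an invertible measure-preserving transformation of $(\Omega,\mathcal A,\mathbb P)$, and $\mathcal M_k=T^{-k}\mathcal M_0$ a nondecreasing filtration, with conditional expectations $E_k$. For a variable $\zeta_0$ we write $\zeta_k=\zeta_0\circ T^k$. The variable $X_0$ is centered and $\mathcal M_0$-measurable. The law $\mathcal N(0,v)$ is denoted by $\gamma_v$, its density by $\varphi_v$ and its d.f. by $\Phi_v$. The inverse of the tail function of $\zeta$ is $Q_\zeta$.

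### 2.1. Stationary sequences

We use the coefficients of [4].

**Definition 2.1.** For $0\le p<q$, let $\theta_{p,q}(j)$ be the supremum of
$$\|X_{k_1}\cdots X_{k_p}E_{k_p}(X_{k_{p+1}}\cdots X_{k_q}-\mathbb E(X_{k_{p+1}}\cdots X_{k_q}))\|_1$$
over $0=k_0\le k_1\le\dots\le k_q$ with $k_{p+1}-k_p\ge j$. For a real $\mathcal M_0$-measurable $\xi_0$, let $\alpha(k)$ be the supremum of $\|E_0\Pi-\mathbb E\Pi\|_1$ over the products $\Pi=\prod_{j\le r}(\mathbb 1_{\xi_{i_j}\le x_j}-\mathbb P(\xi_0\le x_j))$ with $r\le3$ and $k\le i_1<\dots<i_r$.

Consider the following conditions.

* **(a)** $X_0\in\mathbb L^4$, and $\sum_j j\theta_{p,q}(j)<\infty$ for $0\le p<q\le(p+3)\wedge4$.
* **(b)** $X_0=(f_1-f_2)(\xi_0)$ with $f_1,f_2$ nondecreasing and $f_i(\xi_0)\in\mathbb L^3$. Moreover $\sum_kk\int_0^{\alpha(k)}Q^3<\infty$, where $Q=\max_iQ_{|f_i(\xi_0)|}$.
* **(c)** $X_0$ and $Q$ are as in (b), $E_0X_1=0$, and $\sum_k\int_0^{\alpha(k)}Q^3<\infty$.
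* **(d)** $E_0X_1=0$, $E_0X_1^2$ is constant, and $\mathbb E(|X_0|^3\log_+|X_0|)<\infty$.

Conditions (a) and (b) are those of [4, Theorem 3.1], and (c) is that of [4, Theorem 3.2(b)]. In each case the series
$$\sigma^2=\sum_{k\in\mathbb Z}\mathbb EX_0X_k,\qquad \kappa=\sum_{i,j\in\mathbb Z}\mathbb EX_0X_iX_j$$
converge absolutely (see Section 3). **We assume throughout that $\sigma>0$.** Set
$$\phi_n(t)=\mathbb Ee^{itS_n},\qquad b(t)=\limsup_n|\phi_n(t)|,\qquad G=\{t\ne0:b(t)>0\}.$$

**Theorem 2.1.** *Assume one of (a)–(d). Then $\sum_{t\in G}b(t)^2/t^2<\infty$; in particular $G$ is countable. For every finite $F\subset G$, with $v=n\sigma^2$,*
$$\limsup_n\int\Big|\mathbb P(S_n\le x)-\Phi_v(x)-\varphi_v(x)\Big[\frac\kappa{6\sigma^2}\Big(1-\frac{x^2}v\Big)+\sum_{t\in F}\frac{i\phi_n(t)}te^{-itx}\Big]\Big|dx\le\Big(\sum_{t\in G\setminus F}\frac{b(t)^2}{t^2}\Big)^{1/2}.$$

Let $\Gamma$ be the discrete group generated by $G$, and $\chi$ a Haar-distributed character of $\Gamma$, independent of $Y$. Let $\tilde\phi_n(t)$ be the point of the disc $\{|z|\le b(t)\}$ nearest to $\phi_n(t)$, so that $\tilde\phi_n(t)-\phi_n(t)\to0$. The series
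$$W_n=\sum_{t\in G}\frac{i\tilde\phi_n(t)}t\chi(t)$$
is real and converges in $\mathbb L^2$, uniformly in $n$.

**Theorem 2.2.** *Assume one of (a)–(d). Then*
$$d_1(S_n,\sigma\sqrt nY)=\mathbb E\Big|\frac\kappa{6\sigma^2}(1-Y^2)+W_n\Big|+o(1).\tag{2.1}$$
*If $(X_i)$ is mixing in the sense of ergodic theory, then the left-hand side converges. Its limit is obtained by replacing $W_n$ with $\sum_{t\in G}ib(t)\chi(t)/t$.*

***Remark 2.1.*** By Jensen's inequality, the lower limit of (2.1) is at least $\sqrt{8/(\pi e)}\,|\kappa|/(6\sigma^2)$. Also $|\phi_n(t)-e^{-n\sigma^2t^2/2}|\le|t|\,d_1(S_n,\sigma\sqrt nY)$. Hence the rate $n^{-1/2}$ of [4] improves to $o(n^{-1/2})$ if and only if $\kappa=0$ and $\phi_n(t)\to0$ for each $t\ne0$.

### 2.2. Martingale difference sequences

**Theorem 2.3.** *Let $E_0X_1=0$ and $E_0X_1^2=\sigma^2$. If $\mathbb E(|X_0|^3\log_+|X_0|)<\infty$, or if (c) holds, then*
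$$\limsup_n d_1(S_n,\sigma\sqrt nY)\le\frac{\mathbb E|X_0|^3}{2\sigma^2}.$$
*The constant $1/2$ is optimal.*

***Remark 2.2.*** Under (c), this contains Zolotarev's theorem. If the conditional variance is allowed to vary, no bound of this form holds with any constant (Section 6.3). We have not determined whether the logarithm in the moment condition can be dropped.

## 3. An expansion for smoothed sums

From now on $\sigma=1$. Let $\mu_n$ and $F_n$ be the law and the d.f. of $S_n$. Let $\nu_n$ be its conditional law given $\mathcal M_0$, and put
$$w_n=d_1(\nu_n,\gamma_n),\qquad\Psi_n=\Phi_n-\tfrac{n\kappa}6\varphi_n'',\qquad\mathcal S=\{1,2,4,\dots\}.$$
The letter $f$ denotes a 1-Lipschitz function, so that
$$\|(f*\varphi_v)^{(r)}\|_\infty\le C_rv^{(1-r)/2}\quad(r\ge1).\tag{3.1}$$
Constants implied by $\ll$ may depend on the sequence, but not on $f$, $n$, $N$, $s$ or $L$.

**Proposition 3.1.** *Assume one of (a)–(d). Then*

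1. $M:=\sup_n\mathbb Ew_n<\infty$;
2. $\limsup_n\|F_n*\varphi_{L^2}-\Psi_n\|_1\to0$ *as $L\to\infty$ in $\mathcal S$.*

### 3.1. A decomposition with correctors

Under (a)–(c) we run Lindeberg's method with correctors in the manner of Gordin [9]. The truncation and the matching of third moments follow [4].

Let $Z_0=\sum_{i\ge1}E_0X_i$. For each $s\in\mathcal S$ we shall choose an integer $l\ge1$ and a decomposition $X_0=U_0+V_0$ into centered $\mathcal M_0$-measurable variables. Write $[\zeta]_k=E_0(\zeta\circ T^k)-\mathbb E\zeta$, and set
$$A_0=\tfrac12U_0^2+U_0Z_0,\qquad H_0=\sum_{k=1}^l[A_0]_k,$$
$$B_0=\tfrac16U_0^3+\tfrac12U_0^2Z_0+U_0H_0-\tfrac12Z_{-1},\qquad K_0=\sum_{k=1}^l[B_0]_k.$$
Let $\kappa_s=6\mathbb EB_0$ and $\varepsilon(s)=se_2+e_3+e_4/s$, where
$$\begin{aligned}e_2&=\|E_0A_{l+1}-\tfrac12\|_1+\|V_0(|U_0|+|V_0|+|Z_0|)\|_1,\\ e_3&=\|[B_0]_{l+1}\|_1+\|V_0H_0\|_1,\\ e_4&=\|(1+|U_0|^3)(1+|U_0|+|Z_0|)+(1+U_0^2)|H_0|+(1+|X_0|)|K_0|\|_1.\end{aligned}$$

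**Lemma 3.1.** *If $\sum_{s\in\mathcal S}\varepsilon(s)<\infty$ and $\kappa_s\to\kappa$, then the conclusions of Proposition 3.1 hold.*

**Proof.** Let $s_j$ be the largest $s\in\mathcal S$ with $s^2\le L^2+j$. Put
$$\lambda_j=\sum_{0\le i<j}\kappa_{s_i}/6,\qquad g_j=f*(\varphi_{L^2+j}+\lambda_j\varphi_{L^2+j}''').$$
Fix $j$, and write $s=s_j$ and $g=g_j$. Since $|\lambda_j|\ll j$, (3.1) gives $\|g^{(r)}\|_\infty\ll s^{1-r}$. Together with the heat equation, it also gives
$$\|(g_{j+1}-g-\tfrac12g''-\tfrac{\kappa_s}6g''')^{(r)}\|_\infty\ll s^{-3-r}\quad(0\le r\le3).$$
Define $\Lambda_kg=g+Z_kg'+H_kg''+K_kg'''$. Then
$$\Lambda_0g_{j+1}=g+Z_0g'+(H_0+\tfrac12)g''+(K_0+\tfrac12Z_0+\tfrac{\kappa_s}6)g'''+O\big(s^{-3}(1+|Z_0|+|H_0|+|K_0|)\big).$$
The correctors satisfy
$$E_0(X_1+Z_1)=Z_0,\quad E_0(A_1+H_1)=H_0+E_0A_{l+1},\quad E_0(B_1+K_1)=K_0+E_0B_{l+1}.$$
Expanding first in $V_1$ and then in $U_1$, we get
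$$E_0\Lambda_1g(\cdot+X_1)=g+Z_0g'+(H_0+E_0A_{l+1})g''+(K_0+\tfrac12Z_0+E_0B_{l+1})g'''+E_0\rho,$$
where
$$|\rho|\ll s^{-1}|V_1|(|U_1|+|V_1|+|Z_1|)+s^{-2}|V_1H_1|+s^{-3}(U_1^4+|U_1^3Z_1|+U_1^2|H_1|+|X_1K_1|).$$
Thus $|E_0\Lambda_1g_j(x+X_1)-\Lambda_0g_{j+1}(x)|$ is bounded, for all $x$ and $f$, by one variable of mean $\ll\varepsilon(s)/s^2$.

Apply this at time $k-1$, with $x=S_{k-1}$ and $j=n-k$. Each scale $s\ge L$ is used for at most $3s^2$ consecutive steps, along which the terms telescope. At the two ends of such a run, discarding the terms in $H$ and $K$ costs $\ll e_4/s$. Therefore
$$\mathbb E\sup_f\big|E_0\big(g_0(S_n)+Z_ng_0'(S_n)\big)-g_n(0)-Z_0g_n'(0)\big|\ll\sum_{s\ge L}\varepsilon(s).\tag{3.5}$$

For $L=1$ we have $|g_0-f|\le1$ and $|g_n(0)-\gamma_n(f)|\ll1$, so (3.5) gives the first assertion.

For the second, take expectations inside the absolute value. We have $\mathbb EZ_0=0$ and, for $n\ge m$,
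$$|\mathbb EZ_ng_0'(S_n)|\le\|E_0Z_m\|_1+\mathbb E\big(|Z_m|\min(2,|S_m|/L)\big).$$
This is small if first $m$ and then $L$ are large. Finally $\lambda_n/n\to\kappa/6$, so $g_n(0)-\int f\,d\Psi_n\to0$ uniformly in $f$. □

To estimate $\varepsilon(s)$, put $A^0=U_0^2/2$ and $B^0=U_0^3/6$. For $i\ge1$ put $A^i=U_0X_i$ and $B^i=U_0^2X_i/2$. Finally let $C^{j,i}=U_0(A^i\circ T^j-\mathbb EA^i)$. With $I=\{0,1,\dots\}$ under (a) or (b), and $I=\{0\}$ under (c),
$$A_0=\sum_{i\in I}E_0A^i,\qquad B_0=\sum_{i\in I}E_0\Big(B^i+\sum_{j=1}^lC^{j,i}\Big)-\tfrac12Z_{-1}.\tag{3.6}$$
For $U_0=X_0$ and $l=\infty$, the series for $6\mathbb EB_0$ is the one defining $\kappa$.

### 3.2. Control under (a)

Take $V_0=0$ and $l=s$. Let $\theta$ be the maximum of the $\theta_{p,q}$ in (a), and $\|\zeta\|_{(p)}=\|(1+|X_0|^p)\zeta\|_1$. Conditioning at the left end of the largest gap gives
$$\|E_0X_i\|_{(3)}\ll\theta(i),\quad\|[A^i]_k\|_{(2)}+\|[B^i]_k\|_{(1)}\ll\theta(k\vee i),\quad\|[C^{j,i}]_k\|_{(1)}\ll\theta(k\vee j\vee i).$$
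For instance, the last bound uses:

* $\theta_{0,3},\theta_{1,4},\theta_{0,1},\theta_{1,2}$ if $k$ is largest;
* $\theta_{1,3},\theta_{2,4}$ if $j$ is largest;
* $\theta_{2,3},\theta_{3,4},\theta_{1,2}$ if $i$ is largest.

The same conditioning gives $|\mathbb EB^i|\ll\theta(i)$ and $|\mathbb EC^{j,i}|\ll\theta(j\vee i)$. Hence the series for $\kappa$ converges absolutely and $\kappa_s\to\kappa$. Since $\mathbb EA_0=\frac12$ and $\theta$ is nonincreasing, (3.6) yields
$$\varepsilon(s)\ll\frac1s\Big(1+\sum_{0\le k,j\le s}\sum_{i\ge0}\theta(k\vee j\vee i)\Big)\ll\frac1s\Big(1+\sum_{m\ge1}(m\wedge s)^2\theta(m)\Big).$$
As $\sum_{s\in\mathcal S}(m\wedge s)^2/s\le4m$, Lemma 3.1 applies.

### 3.3. Control under (b) and (c)

We may replace $Q$ by $Q\vee1$. Put $\alpha(0)=1$, and define on $[0,1)$
$$\mathbb 1_k=\mathbb 1_{[0,\alpha(k))},\qquad\alpha^{-1}=\sum_{k\ge0}\mathbb 1_k,\qquad R=\alpha^{-1}Q,\qquad\eta=\sum_{i\in I}\mathbb 1_i.$$
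In both cases the hypothesis reads $\int\eta RQ^2<\infty$.

For large $s$, let $u_s=\inf\{u:R(u)\le s\}$, $l=\alpha^{-1}(u_s)$ and $\tau=Q(u_s)$. For the finitely many other $s$, reuse the first such choice. Obtain $U_0$ by truncating $f_1$ and $f_2$ at $\pm\tau$ and centering. With $Q_\tau=Q\wedge\tau$ and $R_s=R\wedge s$, we have
$$\alpha(l)\le u_s,\qquad Q_\tau\sum_{k=1}^l\mathbb 1_k\le R_s,\qquad Q_\tau\le R_s.$$

We use the relation $\prec$ of Lemma A.2. First,
$$U_0\prec Q_\tau,\qquad V_0\prec Q\mathbb 1_{[0,u_s)},\qquad E_0X_i\prec Q\mathbb 1_i.$$
Next, $[\zeta]_k=[E_0\zeta]_k$ inherits any bound on $E_0\zeta$, and $E_0C^{j,i}=U_0[A^i]_j$. Use these facts when the largest gap is $i$ or $j$, and Lemma A.2(3) when it is $k$. This gives
$$[A^i]_k\prec Q_\tau Q\mathbb 1_{k\vee i},\qquad[B^i]_k\prec Q_\tau^2Q\mathbb 1_{k\vee i},\qquad[C^{j,i}]_k\prec Q_\tau^2Q\mathbb 1_{k\vee j\vee i}.$$
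Summing in (3.6), we get $E_0Z_{k-1}\prec\eta Q\mathbb 1_k$, $Z_0\prec\eta Q$, and
$$[A_0]_k\prec\eta QQ_\tau\mathbb 1_k,\quad H_0\prec\eta QR_s,\quad[B_0]_k\prec\eta QQ_\tau R_s\mathbb 1_k,\quad K_0\prec\eta QR_s^2.$$
Also $\frac12-\mathbb EA_0=\frac12\mathbb E(X_0^2-U_0^2)+\mathbb EV_0Z_0$. Consequently
$$se_2+e_3\ll s\int_{R>s}\eta Q^2,\qquad e_4\ll\int\eta Q^2R_s^2.$$
Hence $\varepsilon(s)\ll s^{-1}\int\eta Q^2R_s^2$, and $\sum_s\varepsilon(s)<\infty$.

The terms $\mathbb EB^i$ and $\mathbb EC^{j,i}$ are dominated, with or without truncation, by constant multiples of $\int Q^3\mathbb 1_i$ and $\int Q^3\mathbb 1_{j\vee i}$, which are summable. Each converges to its untruncated value, because $u_s\to0$. Those with $j>l$ add up to $\ll\int_0^{u_s}\eta RQ^2$. Thus $\kappa_s\to\kappa$, and Lemma 3.1 applies.

### 3.4. Control under (d)

Here $\kappa=\mathbb EX_0^3$. Let $m_0=E_0X_1^3$ and $g_j=f*\varphi_{L^2+j}$. By Taylor's formula and (3.1),
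$$\mathbb E\sup_f\Big|E_0g_0(S_n)-g_n(0)-\frac16\sum_{k=0}^{n-1}E_0\big(g'''_{n-1-k}(S_k)m_k\big)\Big|\ll\frac1L+\mathbb E\Big(|X_0|^3\sum_{v\ge L^2}\frac1v\wedge\frac{|X_0|}{v^{3/2}}\Big).\tag{3.7}$$
The right-hand side is finite and tends to $0$ as $L\to\infty$. Stopping the expansion at order three gives
$$\mathbb Ed_1(\nu_r*\gamma_n,\gamma_{n+r})\ll r/n.\tag{3.8}$$

The sum in (3.7) is a parabolic singular integral, and we bound it on average over $n$. Let $\|\cdot\|_*$ be the Luxemburg norm associated with $y\log_+y$. Put $M_N=\max_{k\le N}\mathbb Ew_k$ and
$$\Delta_n(\zeta)=\mathbb E\sup_f\Big|\sum_{k=0}^{n-1}E_0\big(g'''_{n-1-k}(S_k)\zeta_k\big)\Big|.$$

**Lemma 3.2.** *Uniformly in $\zeta_0$, $\ N^{-1}\sum_{n\le N}\Delta_n(\zeta)\ll\|\zeta_0\|_*(1+M_N)^{1/4}$.*

**Proof.** For each $n\le N$, choose an $\mathcal M_0$-measurable $f_n$ that nearly attains the supremum. It suffices to bound $\sum_{k<N}\mathbb E|(\Theta_k*\varphi_{1/2})(S_k)\zeta_k|$, where
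$$\Theta_k=\sum_{k<n\le N}f_n'*\varphi''_{v+n-1-k},\qquad v=L^2-\tfrac12.$$

Equip $\mathbb Z\times\mathbb R$ with the metric $|j|^{1/2}+|x|$ and its Haar measure, which is doubling. Convolution with $\varphi''_{v+j}(x)\mathbb 1_{j\ge0}$ has $\mathbb L^2$ norm at most $\sup_t\sum_jt^2e^{-(v+j)t^2/2}\le2$.

This kernel satisfies Hörmander's integral condition, uniformly in $v\geq\frac12$. Indeed, consider a translation of size $r$. For $j\ge2r^2$ use $\|\varphi_u^{(p)}\|_1\ll u^{-p/2}$. For the remaining $j$ use $\int_{|x|\ge r}|\varphi''_u|\ll r^{-2}$; if $r<1$ the first estimate suffices for all $j$.

On a doubling space, an $\mathbb L^2$-bounded operator satisfying Hörmander's condition is of weak type $(1,1)$ [1, Chapter III]. By interpolation and duality, our operator has $\mathbb L^q$ norm $O(q)$ for $q\ge2$.

Let $J$ be an interval of length $\sqrt N$. The parts of the $f_n'$ at distance more than $\sqrt N$ from $J$ contribute $O(1)$ to $\Theta_k$ on $J$. Hence $\sum_{k<N}\int_J|\Theta_k|^q\le(Cq)^qN^{3/2}$. Summing over $q$ and over a partition into such intervals, we find a numerical $c>0$ such that
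$$\sum_{k<N}\int e^{4c|\Theta_k|}\varpi\ll N^{3/2},\qquad\varpi(x)=(1+x^2/N)^{-1}.$$

Let $p_k=\nu_k*\varphi_{1/2}$. The inequalities of Jensen and Hölder give
$$E_0e^{c|\Theta_k*\varphi_{1/2}|(S_k)}\le\int e^{c|\Theta_k|}p_k\le\Big(\int e^{4c|\Theta_k|}\varpi\Big)^{1/4}\Big(\int p_k^2\Big)^{1/4}\Big(\int p_k\varpi^{-1/2}\Big)^{1/2}.$$
The last factor is bounded, since $E_0S_k^2=k$. By Lemma A.1, $\mathbb E\int p_k^2\ll(1+M_N)(k+1)^{-1/2}$. A second use of Hölder's inequality gives
$$\sum_{k<N}\mathbb Ee^{c|\Theta_k*\varphi_{1/2}|(S_k)}\ll N(1+M_N)^{1/4}.$$
Conclude with $xy\le e^x+y\log_+y$. □

**Proof of Proposition 3.1 under (d).** Let $n/2\le n'\le n$ and $r=n-n'$. Stationarity gives
$$\nu_n=E_0\big[(\nu_{n'}\circ T^r)(\cdot-S_r)\big].\tag{3.9}$$
With (3.8), this implies $\mathbb Ew_n\le\mathbb Ew_{n'}+O(1)$. By (3.7) with $L=1$, $\mathbb Ew_{n'}\le\Delta_{n'}(m)+O(1)$. Averaging over $n'$ and using Lemma 3.2, we obtain $M_N\ll(1+M_N)^{1/4}$. This proves the first assertion.

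Fix a small $\epsilon>0$. Truncate $m_0$ and apply the ergodic theorem to its backward averages. This gives
$$m_0=\bar m+(\zeta_1-\zeta_0)+m_0',\qquad\|m_0'\|_*\le\epsilon^2,$$
with $\zeta_0$ bounded, and $\bar m$ bounded, invariant and $\mathcal M_0$-measurable.

Summation by parts shows that $\zeta_1-\zeta_0$ contributes $O(\|\zeta_0\|_\infty/L)$ to the sum in (3.7). Replacing $\nu_k$ by $\gamma_k$ shows that $\bar m$ contributes $n\bar mg'''_{n-1}(0)$, with an error $O(\|\bar m\|_\infty M/L)$ in $\mathbb L^1$. Let $\bar\Psi_n=\Phi_n-n\bar m\varphi_n''/6$, and let $d_n$ be the expected $\mathbb L^1$ distance between $\bar\Psi_n$ and the d.f. of $\nu_n*\varphi_{L^2}$. By Lemma 3.2, for all large $L$,
$$\limsup_N\frac1N\sum_{n\le N}d_n\ll\epsilon^2.$$
So for every large $n$ there is $n'\in[(1-\epsilon)n,n]$ with $d_{n'}\ll\epsilon$. By (3.9),
$$\|F_n*\varphi_{L^2}-\mathbb E\bar\Psi_{n'}(\cdot-S_r)\|_1\le d_{n'}.$$
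Finally, (3.8) and the bounds $E_0|S_r|\le\sqrt r$, $\mathbb E|\bar m|\ll1$ and $|\mathbb E\bar m-\kappa|\ll\epsilon^2$ give $\|\mathbb E\bar\Psi_{n'}(\cdot-S_r)-\Psi_n\|_1\ll\sqrt\epsilon$. This proves the second assertion. □

## 4. Proofs of Theorems 2.1 and 2.2

### 4.1. Conditional characteristic functions

Write $\hat\psi(t)=\int e^{itx}\psi(x)dx$, $c_n(t)=E_0e^{itS_n}$ and $a_n(t)=\mathbb E|c_n(t)|^2$. Since $E_me^{itS_{n+m}}=e^{itS_m}c_n\circ T^m$,
$$\|E_me^{itS_{n+m}}-c_{n+m}\|_2^2=a_n-a_{n+m}.\tag{4.1}$$
Thus $a_n(t)$ decreases to a limit $a(t)$. As $\phi_n(t)=\mathbb E(e^{-itS_m}E_me^{itS_{n+m}})$,
$$|\phi_n-\mathbb E(\bar c_mc_{n+m})|\le(a_n-a_{n+m})^{1/2}.\tag{4.2}$$
Letting $n$ and then $m$ tend to infinity, we get $b\le a$.

Let $v$ be an $\ell$-Lipschitz function with $|v|\le1$, and let $m\le n$. In $E_0(e^{itS_n}v(S_n))$, replace $v(S_n)$ by $v(S_{n-m})$, condition on $\mathcal M_{n-m}$, and use (4.1). This gives
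$$\|E_0(e^{itS_n}v(S_n))-c_n(t)\gamma_n(v)\|_1\le(a_m(t)-a(t))^{1/2}+\ell(2m\|X_0\|_1+M).\tag{4.3}$$

**Lemma 4.1.** $\sum_{t\ne0}a(t)^2/t^2<\infty$.

**Proof.** Let $F$ be a finite set of nonzero reals, and $r=1+w_n$. Below, $o(1)$ denotes variables tending to $0$ in $\mathbb L^1$. By (4.3) with $v(x)=e^{iux/\sqrt n}$, $0\le u\le1$,
$$|c_n(t)|^2\le e\sqrt n\int_t^{t+1/\sqrt n}|c_n(z)|^2dz+o(1).$$
Also $|c_n(t)|\le\min(1,r|t|)+o(1)$ for $t\in F$. The intervals of integration are eventually disjoint. So Lemma A.1 yields, with constants independent of $F$,
$$\sum_{t\in F}\frac{|c_n(t)|^4}{t^2}\ll\sqrt n\int|c_n(z)|^2\frac{r^2dz}{1+r^2z^2}+o(1)\ll r^2+o(1).$$
Take square roots and expectations. Minkowski's inequality gives $(\sum_Fa(t)^2/t^2)^{1/2}\ll1+M$. □

The next lemma is an $\mathbb L^1$ counterpart of (4.1). Its monotonicity argument is in the spirit of the zero-two laws [5].

**Lemma 4.2.** *For $\psi\in\mathbb L^1(\mathbb R)$, let $q_n=\nu_n*\psi$ and $q_{n,m}(y)=E_m\psi(y-S_{n+m})$. For fixed $m$, $\ \mathbb E\|q_{n,m}-q_{n+m}\|_1\to0$.*

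**Proof.** By density and linearity, assume that $\psi\ge0$ is smooth with compact support. Let $J_n=\mathbb E\|q_n+i\varphi_n\|_1$.

For each $L$, the sequence $\mathbb E\|\nu_n*(\psi+i\varphi_{L^2})\|_1$ is nonincreasing, by (3.9) and Jensen's inequality. It differs from $J_n$ by at most $M/L+o(1)$. Hence $J_n$ converges.

Work under $\mathbb P\otimes\gamma_{n+m}$, with expectation $\mathbf E$. Put $\rho=q_{n,m}/\varphi_{n+m}$, $\bar\rho=E_0\rho=q_{n+m}/\varphi_{n+m}$ and $h(x)=\sqrt{1+x^2}$. Since $q_{n,m}=(q_n\circ T^m)(\cdot-S_m)$, we have $\mathbf Eh(\rho)=J_n+o(1)$. Therefore
$$\mathbf E\big(h(\rho)-h(\bar\rho)-h'(\bar\rho)(\rho-\bar\rho)\big)=J_n-J_{n+m}+o(1)\to0.$$
By strict convexity, $\mathbf E(|\rho-\bar\rho|\mathbb 1_{\bar\rho\le B})\to0$ for each $B$. By Lemma A.1, for any $A$,
$$\mathbf E(|\rho-\bar\rho|\mathbb 1_{\bar\rho>B})\le2\mathbf E(\bar\rho\mathbb 1_{\bar\rho>B})\le2\mathbb E\int_{|y|>A\sqrt n}q_{n+m}+O(e^{A^2/2}/B).$$
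Let $B$ and then $A$ tend to infinity. □

### 4.2. A local expansion

For a finite set $F$ of nonzero reals, put $P_n^F[h](x)=\sum_{t\in F}h(t)\phi_n(t)e^{-itx}$. Expanding the square gives
$$\limsup_n\int|P_n^F[h]|^2\varphi_n\le\sum_{t\in F}|h(t)|^2b(t)^2.\tag{4.4}$$

**Proposition 4.1.** *Let $\hat\psi$ be smooth with compact support and $\hat\psi(0)=0$, and let $\epsilon>0$. For every finite $F$ containing a suitable finite set $F_0$, the remainder $\mathcal R_n=\mu_n*\psi-\varphi_nP_n^F[\hat\psi]$ satisfies $\limsup_n\|\mathcal R_n\|_1\le\epsilon$.*

**Proof.** By the central limit theorem, (4.4) and Lemma 4.1, there is $A$, independent of $F$, such that
$$\limsup_n\int_{|y|>A\sqrt n}|\mathcal R_n|\le\epsilon/2.$$
Given $\delta>0$, let $F_0=\{t\in\operatorname{supp}\hat\psi\setminus\{0\}:a(t)\ge\delta\}$. This set is finite by Lemma 4.1.

Choose $k$ such that $\hat k$ is smooth, supported in $[-1,1]$, valued in $[0,1]$ and equal to $1$ on $[-\frac12,\frac12]$. With $k_{t,L}(x)=L^{-1}k(x/L)e^{-itx}$ and $L$ large, write
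$$\psi=\sum_{t\in F\cup\{0\}}\psi*k_{t,L}+\psi^\circ.$$

Integrating $\mu_n*k_{t,L}$ against a function bounded by $1$ gives $\mathbb E(e^{itS_n}v(S_n))$, where $v$ is $O(1)$ and $O(1/L)$-Lipschitz. Hence (4.3) implies
$$\lim_{L\to\infty}\limsup_n\|\mu_n*k_{t,L}-\phi_n(t)e^{-it\cdot}\varphi_n\|_1=0.$$
Moreover $\|(e^{-it\cdot}\varphi_n)*\psi-\hat\psi(t)e^{-it\cdot}\varphi_n\|_1\to0$. So $\limsup_n\|\mathcal R_n-\mu_n*\psi^\circ\|_1\to0$ as $L\to\infty$.

Now fix $L$. We have $|\hat\psi^\circ|\le|\hat\psi|$, and $a<\delta$ on the compact support of $\hat\psi^\circ$. The $a_m$ are continuous and decrease to $a$, so $a_m<\delta$ on this support for some $m$. Lemma 4.2, applied to $\psi^\circ$, shows that
$$\mu_n*\psi^\circ=\mathbb Eq_{n,m}(\cdot+S_m)$$
differs by $o(1)$ in $\mathbb L^1$ from $r_n=\mathbb Eq_{n+m}(\cdot+S_m)$. Since $\hat r_n=\hat\psi^\circ\,\mathbb E(\bar c_mc_{n+m})$, Lemma A.1 gives
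$$\|r_n\|_2^2\le\delta\int|\hat\psi|^2a_{n+m}\le C_\psi\delta n^{-1/2}.$$
Hence $\limsup_n\int_{|y|\le A\sqrt n}|\mathcal R_n|\le(2AC_\psi\delta)^{1/2}$. Choose $\delta$ so that this is at most $\epsilon/2$. □

### 4.3. End of the proofs

**Proof of Theorem 2.1.** Summability follows from Lemma 4.1 and $b\le a$. Write
$$F_n-F_n*\varphi_{L^2}=\mu_n*\psi_L,\qquad\psi_L=\mathbb 1_{[0,\infty)}-\Phi_{L^2},\qquad\hat\psi_L(t)=\frac it(1-e^{-L^2t^2/2}).$$
Let $\psi=\psi_L*k_{0,\lambda}$. Given $\epsilon>0$, choose $L$ large and then $\lambda$ small. By Proposition 3.1 and dominated convergence, we can ensure that
$$\limsup_n\|F_n-\Psi_n-\mu_n*\psi\|_1\le\epsilon,\qquad\sum_{t\in G}b(t)^2|\hat\psi(t)-i/t|^2\le\epsilon^2.$$
Apply Proposition 4.1 with $F\cup F_0$, and then (4.4). We obtain
$$\limsup_n\|F_n-\Psi_n-\varphi_nP_n^F[i/t]\|_1\le3\epsilon+\Big(\sum_{t\in G\setminus F}b(t)^2/t^2\Big)^{1/2}.\qquad\square$$

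**Proof of Theorem 2.2.** For finite $F\subset G$, the vector $(Y,(e^{-it\sqrt nY})_{t\in F})$ converges in law to $(Y,(\chi(t))_{t\in F})$, as its Fourier transform shows. The coefficients $\phi_n(t)$ remain in a compact set. So (2.1) follows from Theorem 2.1 by letting $F$ increase to $G$.

Now let the sequence be mixing, and work on its space of trajectories. The argument is a form of Rudolph's lifting of mixing to compact extensions [18]. Since $S_n\circ T^j=S_n+S_j\circ T^n-S_j$,
$$|\phi_n(t)|^2\le\mathbb E\Big|\frac1k\sum_{j=1}^ke^{it(S_j\circ T^n-S_j)}\Big|^2\xrightarrow[n\to\infty]{}\frac1{k^2}\sum_{j,j'=1}^k|\phi_{|j-j'|}(t)|^2.$$
By Wiener's lemma, $b(t)=0$ unless the unitary operator $g\mapsto e^{itX_1}g\circ T$ has an eigenfunction $g$.

Suppose it has one. By ergodicity we may take $|g|=1$, and by mixing the eigenvalue $\lambda(t)$ is unique. Such $t$ form a group, on which $\lambda$ is a character. Moreover
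$$\phi_n(t)=\lambda(t)^n\mathbb E(g\,\bar g\circ T^n)=\lambda(t)^nb(t)+o(1).$$
Since $\lambda^n\chi$ has the law of $\chi$, the last assertion follows. □

## 5. Proof of Theorem 2.3

Let $\beta=\mathbb E|X_0|^3$. Changing signs if necessary, assume $\kappa=\mathbb EX_0^3\ge0$. Pass to a subsequence along which the upper limit is attained and $\phi_n(t)$ converges for every $t\in G$. Then $W_n$ converges in $\mathbb L^2$ to some $W$. By (2.1), we must show that
$$2\mathbb E\big|\tfrac\kappa6(1-Y^2)+W\big|\le\beta.$$
Define
$$\Sigma=\mathbb E\varsigma(|X_0|),\qquad\varsigma(x)=\begin{cases}(1-x)^2(1+x),&0\le x\le1,\\(x-1)^3/3,&x\ge1.\end{cases}$$

**Lemma 5.1.** *For every real $a$, $\ 2\mathbb E|a+W|\le\beta-\Sigma+2a^2$.*

**Proof.** On an enlarged space, let $X'$ have conditional law $\nu_1$ given $\mathcal A$, and set $S_n^*=S_{n+1}-X'$. Then $\mathbb Ee^{itS_n^*}=\mathbb E(\bar c_1c_{n+1})$. By (4.2),
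$$\mathbb Eu(S_n^*)-\mathbb Eu(S_n)\to0\quad\text{for every trigonometric polynomial }u.\tag{5.1}$$

Let $v(x)=v_0+\sum_{t\ne0}v_te^{itx}$ be a real trigonometric polynomial with frequencies in $\Gamma$ and $|v|\le1$. Let $u_1,u_2,u_3$ be the successive primitives of $v-v_0$ without constant term. Then
$$\mathbb E\Big((a+W)\Big(v_0+\sum v_t\overline{\chi(t)}\Big)\Big)=\lim_n\big(av_0-\mathbb Eu_1(S_n)\big).\tag{5.2}$$
By the Stone–Weierstrass theorem, $\mathbb E|a+W|$ is the supremum of (5.2) over such $v$.

For a polynomial $p$, put $I_p(y,x)=\int_0^xp(z)v(y+x-z)dz$. Take $p(z)=(z+a)^2$ and $u=2u_3+2au_2+a^2u_1$. Suppose that $D$ has conditional mean $0$ and conditional variance $1$ given a random point $y$. Taylor's formula gives
$$\begin{aligned}\mathbb EI_p(y,D)&=\mathbb E\big(u(y+D)-u(y)-u_1(y)\big)+av_0+\tfrac13v_0\mathbb ED^3,\\ \mathbb EI_{p-1}(y,D)&=\mathbb E\big(u(y+D)-u(y)-u_1(y+D)\big)+av_0+\tfrac13v_0\mathbb ED^3.\end{aligned}$$

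Go from $S_n$ to $S_n^*$ in two steps $(D,D')$, equal to $(X_{n+1},-X')$ or to $(-X',X_{n+1})$. In either order both steps have the required conditional moments, and $\mathbb ED^3+\mathbb ED'^3=0$. Add the first identity for $D$ to the second for $D'$. By (5.1),
$$2\big(av_0-\mathbb Eu_1(S_n)\big)=\mathbb EI_p(S_n,D)+\mathbb EI_{p-1}(S_n+D,D')+o(1).$$
Both $X_{n+1}$ and $X'$ have the law of $X_0$. Averaging over the two orders and using $|v|\le1$, we get
$$2\mathbb E|a+W|\le\frac12\mathbb E\int_{-|X_0|}^{|X_0|}\big(p+|p-1|\big).$$
Now $p+|p-1|=2p-1+2(1-p)_+$, and $\int_{-x}^x(1-p)_+$ is largest when $a=0$. Thus, for $x\ge0$,
$$\frac12\int_{-x}^x(p+|p-1|)\le x^3-x^2+1-\varsigma(x)+2a^2x.$$
Since $\mathbb EX_0^2=1$ and $\mathbb E|X_0|\le1$, the lemma follows. □

**Lemma 5.2.** *We have $\Sigma\ge\mu\kappa-\frac94\mu^2$ for $0\le\mu\le\frac14$, and $\Sigma\ge\frac\kappa3-\frac25$.*

**Proof.** The function
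$$g(x)=\varsigma(|x|)-\mu(x-1)^2(x+1)+4\mu^2(x^2-1)-\tfrac32\mu^2x$$
satisfies $\mathbb Eg(X_0)=\Sigma-\mu\kappa$. We check that $g\ge-\frac94\mu^2$.

* For $x\le-1$, every term is nonnegative.
* For $x=y-1\in[-1,0]$,
$$g=(2-y)\,y[(1+\mu)y-2\mu(1+2\mu)]+\tfrac32\mu^2(1-y).$$
Here $y[\cdots]\ge-\frac95\mu^2$, so $g\ge-\frac{21}{10}\mu^2$.
* For $x=1-y\in[0,1]$,
$$g=(2-y)\,y[(1-\mu)y-4\mu^2]-\tfrac32\mu^2x.$$
Here $y[\cdots]\ge-\frac13\mu^2$, so $g\ge-\frac{13}6\mu^2$.
* For $x=1+y\ge1$,
$$g=y\big[(\tfrac13-\mu)y^2-2\mu(1-2\mu)y+\tfrac{13}2\mu^2\big]-\tfrac32\mu^2.$$
The discriminant of the bracket is $\mu^2(16\mu^2+10\mu-\frac{14}3)\le0$, so $g\ge-\frac32\mu^2$.

For the second bound use $\varsigma(|x|)-x^3/3+x^2-1+x/9$, whose mean is $\Sigma-\kappa/3$. On the same four intervals it equals, respectively,
$$\tfrac23|x|^3+\tfrac89|x|-\tfrac43,\qquad\tfrac43|x|^3-\tfrac{10}9|x|,\qquad\tfrac23x^3-\tfrac89x,\qquad\tfrac{10}9x-\tfrac43.$$
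The minima are $\frac29$, $-\frac13(\frac{10}9)^{3/2}$, $-\frac{32}{81}$ and $-\frac29$, all greater than $-\frac25$. □

**End of the proof.** The map $a\mapsto\mathbb E|a+W|$ is 1-Lipschitz. In Lemma 5.1 we may therefore replace $2a^2$ by the convex function $h(a)=2a^2-2(|a|-\frac12)_+^2$. It remains to prove that
$$\mathcal H(\kappa):=\mathbb Eh\big(\kappa(1-Y^2)/6\big)\le\Sigma.$$
The function $\mathcal H$ is convex and satisfies $\mathcal H(\kappa)\le\kappa^2/9$. Its slope is at most $\mathbb E|1-Y^2|/3<\frac13$. Moreover
$$\mathcal H(3)=1-\sqrt2\,\varphi_1(\sqrt2)-3\,\mathbb P(Y>\sqrt2)<0.56.$$
We apply Lemma 5.2 in three ranges.

* If $\kappa\le\frac98$, the choice $\mu=2\kappa/9$ gives $\Sigma\ge\kappa^2/9$.
* If $\frac98\le\kappa\le3$, then $\Sigma\ge\frac\kappa4-\frac9{64}$. This affine function dominates $\mathcal H$ at both endpoints, hence on the whole interval.
* If $\kappa\ge3$, then $\Sigma\ge\frac35+\frac{\kappa-3}3\ge\mathcal H(\kappa)$.

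Optimality follows from (1.1) for random signs. □

## 6. Examples

### 6.1. The limit need not exist

Let $(\zeta_i)$ be any stationary sequence of signs. Given $\zeta$, let the $X_i$ be independent. Take $X_i=\pm1$ with equal probabilities if $\zeta_i\ne\zeta_{i-1}$. Otherwise take $X_i=-2,0,2$ with probabilities $\frac18,\frac34,\frac18$.

The first three conditional moments are always $0,1,0$, so (a) and (d) hold. We have $\phi_n(t)\to0$ for $t\notin\pi\mathbb Z$. Further, $\phi_n(k\pi)$ equals $1$ for even $k$, and $r_n=\mathbb E\zeta_0\zeta_n$ for odd $k$.

In (2.1) we may thus take $W_n=\frac12-\{U\}+\frac{r_n}2\operatorname{sign}(1-U)$, with $U$ uniform on $[0,2]$. Hence
$$d_1(S_n,\sqrt nY)=\frac{1+r_n^2}4+o(1).$$
For the periodic pattern $++--$ with uniform phase, the sequence is ergodic and the distance oscillates between $\frac14$ and $\frac12$. The same two limit points occur if $\zeta_0$ is a centered sign on a rigid weakly mixing system. So weak mixing would not suffice in Theorem 2.2.

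### 6.2. Incommensurable frequencies

Let $\omega$ be irrational. On $\mathbb R/\mathbb Z$, define
$$q(x)=\tfrac1{16}+\tfrac1{32}\cos2\pi x,\qquad p(x)=\tfrac14-\tfrac18\cos^2(\pi\omega)\cos2\pi x,\qquad\rho=2p+8q.$$
Consider the chain $\xi_n=\xi_{n-1}+\omega X_n$. From $x$, the step is $\pm1$ with probability $p(x)/\rho(x)$ each, $\pm2$ with probability $q(x)/\rho(x)$ each, and $0$ otherwise.

A direct computation shows that $\rho(x)=1+\frac14\sin^2(\pi\omega)\cos2\pi x$ is an invariant density. The first three conditional moments are again $0,1,0$. Clearly $b(2\pi)=1$. Since $e^{2\pi i\omega S_n}=e^{2\pi i(\xi_n-\xi_0)}$, the mean ergodic theorem gives
$$b(2\pi\omega)\ge|\mathbb Ee^{2\pi i\xi_0}|^2=\sin^4(\pi\omega)/64>0.$$
Thus $G$ lies in no lattice, although the $X_i$ are integers.

### 6.3. Nonconstant conditional variance

Let $L\ge3$, and consider the stationary walk on $\mathbb Z/L\mathbb Z$ with the following steps. From $x$ it moves by $X=\pm1$, each with probability $1/(6+2\cos(2\pi x/L))$, and otherwise stays put.

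The steps are martingale differences satisfying (a), and $\mathbb E|X_0|^3=\sigma^2$. The invariant law is proportional to $3+\cos(2\pi x/L)$, so $\phi_n(2\pi/L)\to1/36$. By Remark 2.1,
$$\lim_nd_1(S_n,\sigma\sqrt nY)\ge\frac L{72\pi},$$
which is unbounded in $L$.

## Appendix

The first lemma is related to Mattner's convolution inequality [15].

**Lemma A.1.** *For any probability $\mu$ with a finite first moment and any $r>0$,*
$$\int|\hat\mu(t)|^2\frac{r^2dt}{1+r^2t^2}\le\frac{6r(r+d_1(\mu,\gamma_n))}{\sqrt n}.$$

**Proof.** Let $(\zeta,N)$ and $(\zeta',N')$ be independent optimal couplings of $\mu$ and $\gamma_n$. Put $D=|\zeta-N|$ and $D'=|\zeta'-N'|$. By symmetry,
$$\mathbb P(|\zeta-\zeta'|\le y)\le2\mathbb P(|\zeta-\zeta'|\le y,\ D'\le D)\le2\mathbb P(|\zeta-N'|\le y+D)\le\frac{4(y+\mathbb ED)}{\sqrt{2\pi n}}.$$
The integral equals $\pi r\,\mathbb Ee^{-|\zeta-\zeta'|/r}$, and the bound follows. □

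For a nonincreasing function $\rho\ge0$, write $\zeta\prec\rho$ if $\int_0^xQ_{|\zeta|}\le C\int_0^x\rho$ for all $x$, with a numerical constant $C$.

**Lemma A.2.**

1. *Such bounds may be added, and they pass to conditional expectations.*
2. *If $\zeta\prec\rho$ and $\zeta'\prec\rho'$, then $\zeta\zeta'\prec\rho\rho'$.*
3. *Let $\Pi$ be a product of at most three centered variables $h_j(\xi_{i_j})$, with $i_j\ge k\geq1$. Suppose each $h_j$ is, up to a constant, a difference of two nondecreasing functions whose absolute values at $\xi_0$ have quantile functions at most $Q_j$. Then $E_0\Pi-\mathbb E\Pi\prec\mathbb 1_{[0,\alpha(k))}\prod_jQ_j$.*

**Proof.** We have $\int_0^xQ_{|\zeta|}=\sup\{\mathbb E(h|\zeta|):0\le h\le1,\ \mathbb Eh\le x\}$, which gives (1). The Hardy–Littlewood inequality bounds $\int_0^xQ_{|\zeta\zeta'|}$ by $\int_0^xQ_{|\zeta|}Q_{|\zeta'|}$. Two applications of Hardy's lemma then give (2).

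For (3), Corollary A.1 of [4] states that, for bounded $\mathcal M_0$-measurable $\zeta$,
$$|\operatorname{Cov}(\zeta,\Pi)|\le C\int_0^{\alpha'/2}Q_{|\zeta|}\prod_jQ_j.$$
Here $\alpha'$ is defined like $\alpha(k)$, with repeated indices allowed. Let $F$ be the d.f. of $\xi_0$ and $g_x=\mathbb 1_{\xi_i\le x}-F(x)$. For $x\le y$,
$$g_xg_y=(1-F(y))g_x-F(x)g_y+F(x)(1-F(y)).$$
The coefficients have total modulus at most $\frac54$, so $\alpha'\le2\alpha(k)$. Take $\zeta=h\operatorname{sign}(E_0\Pi-\mathbb E\Pi)$, with $h$ as above and $\mathcal M_0$-measurable. □
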